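# Reconstruction of Multidimensional Signals from Random Samples at the Nyquist Rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** A $d$-dimensional field with $N=(2M+1)^d$ harmonics is sampled at $N$ independent uniform points, the smallest number that determines it. For $d=1$ this problem is known to be severely ill-conditioned: the smallest eigenvalue of the reconstruction matrix decays exponentially in $\sqrt N$. We prove that for every $d\ge2$ this eigenvalue is at least $\exp(-(\log N)^C)$ with high probability. We also prove that the expected fraction of eigenvalues below $t$ is at most $C\exp(-(\log 1/t)^c)$, uniformly in $N$. Hence, with no oversampling, the mean square error (MSE) of the field estimate decays faster than every negative power of $\log\mathrm{SNR}$. Moreover, the expected log-determinant per harmonic stays bounded if and only if $d\geq 2$.

## I. Introduction

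We study the reconstruction of a field with harmonics $k\in\{-M,\dots,M\}^d$ from $r$ noisy samples. The sensors are placed at independent uniform points $x_1,\dots,x_r$ of $[0,1)^d$. With $N=(2M+1)^d$, the sampling system is described by

$$(\mathbf G_d)_{k,q}=N^{-1/2}e^{-\mathrm j2\pi k\cdot x_q},\qquad \mathbf R_d=\mathbf G_d\mathbf G_d^\dagger,\qquad \beta=N/r .$$

Nordio, Chiasserini and Viterbo [1] expressed the MSE of the best linear filter through the eigenvalues of $\beta\mathbf R_d$. They computed the limiting moments and proved convergence to the Marčenko–Pastur law as $d\to\infty$. In their simulations, that law predicts the MSE poorly for $d=1$ and large $\beta$, but much better already for $d=2,3$.

The limit $d\to\infty$ cannot tell us whether a fixed dimension $d\ge2$ differs qualitatively from $d=1$. At high signal-to-noise ratio (SNR), the MSE depends on the eigenvalues near zero, which no fixed number of moments controls. The hardest case is the Nyquist rate $\beta=1$, where no sample is redundant. We treat this case and show that a qualitative change occurs between $d=1$ and $d=2$.

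## II. Related work and main contributions

The limiting spectra of random Vandermonde matrices, and the capacity of the associated channel, are studied in [1]–[3]. The closest work to ours is by Tucci and Whiting [4]. For $d=1$ and $r=N$, they obtained a high-probability upper bound of the form $N^2e^{-c\sqrt N}$ on the smallest eigenvalue, and the identity

$$N^{-1}\,\mathbb E\log\det\mathbf R_1=-\log N. \tag{1}$$

Their study of the smallest eigenvalue is restricted to $d=1$. Xu and Shen [5] show that the expected least-squares error in that dimension is infinite.

In any dimension, $r\ge CN\log N$ random samples give a well-conditioned system [6], [7]. Deterministic bounds cover separated nodes [8], clustered nodes [9], and high degrees [10]. These results do not give comparable control of $N$ random nodes. For those, a leave-one-out argument gives only $\lambda_{\min}\ge\exp(-CM\log N)$; see Section V-D.

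Our proof borrows several ideas:

- Comparing a sampling set with a local dimension count is Landau's method [11], developed for weighted spaces in [12]. Differentiation with respect to the weight is used in [13].
- Our approximate orthogonal polynomials are those of Szegő [14], taken in one variable at a time (compare [15]).
- Sup-convolutions and touching arguments come from the theory of viscosity solutions [16].
- Averaging a rational function over one random coordinate is familiar from random operators [17].
- The final comparison of volume fluctuations with a surface term is in the spirit of Imry and Ma [18].

### A. Main results

Throughout, $c,C>0$ denote constants depending only on $d$, and $M\geq1$.

**Theorem 1.** *Let $d\ge2$ and $L\ge\log N$. With probability at least $1-e^{-L}$, every trigonometric polynomial $g$ with harmonics in $\{-M,\dots,M\}^d$ satisfies*

$$\|g\|_\infty\le \exp(L^C)\max_{1\le q\le N}|g(x_q)| .$$

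*On this event, $\lambda_{\min}(\mathbf R_d)\ge N^{-1}\exp(-2L^C)$ for every $r\ge N$.*

**Theorem 2.** *Let $d\ge2$, $r\ge N$ and $0<t<1$. The expected number of eigenvalues of $\mathbf R_d$ in $[0,t]$ is at most*

$$CN\exp\big(-(\log 1/t)^c\big).$$

Section VII derives the consequences for the MSE, the log-determinant and the mutual information. Our bounds are quasi-polynomial, and the exponents are not optimized. We do not obtain the power law $\mathrm{MSE}\asymp\mathrm{SNR}^{-1/2}$ that the Marčenko–Pastur approximation suggests at $\beta=1$.

## III. Preliminaries

*Notation:* Put $n=2M+1$, and rescale the domain to $\mathbb T=(\mathbb R/n\mathbb Z)^d$, which has volume $N$. We write $|x|$ for the $\ell^1$ norm, or for the induced distance on $\mathbb T$. The coordinate vectors are $e_i$, and $\operatorname{osc}u=\max u-\min u$. The function $\phi_k(x)=e^{\mathrm j2\pi k\cdot x/n}$ has *frequency* $k/n$, and

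$$\mathcal P_m=\operatorname{span}\{\phi_k:|k|_\infty\le m\}.$$

### A. Sampling and reconstruction quality

The Rayleigh quotients of $\mathbf R_d$ are $\sum_q|g(x_q)|^2/\int_{\mathbb T}|g|^2$, with $g\in\mathcal P_M$. For an uncorrelated spectrum and white noise, the normalized average error of the linear minimum MSE filter is [1]

$$\mathrm{MSE}=N^{-1}\,\mathbb E\operatorname{Tr}\big[\alpha(\mathbf R_d+\alpha\mathbf I)^{-1}\big],\qquad \alpha=1/\mathrm{SNR}. \tag{2}$$

Adding a sample increases $\mathbf R_d$, so it suffices to prove both theorems for $r=N$. In that case $\det\mathbf G_d\ne0$ almost surely. Let $\ell_q\in\mathcal P_M$ be the Lagrange polynomials, defined by $\ell_q(x_p)=\delta_{pq}$.

### B. Scales

In proving Theorem 1 we may assume that $L$ exceeds a large constant. Set

$$\eta=L^{-40},\qquad \zeta=L^{-37},\qquad \delta=\zeta^2,\qquad \rho=\lceil L^{500d}\rceil .$$

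All lemmas are stated for $n>\rho^6$. Smaller $n$ are treated in Section V-D.

An event holds *with overwhelming probability* (w.o.p.) if its probability is at least $1-e^{-DL}$ for any prescribed constant $D$, at the cost of enlarging the other constants. We can therefore take union bounds over $e^{CL}$ events. Let $\mathcal G$ be the grid of mesh $1/n$ in $\mathbb T$; it has $N^2$ points.

### C. Analytic tools

Let $|\partial_i|\phi_k=2\pi|k_i/n|\phi_k$, and define

$$\mathcal L=\sum_{i=1}^d|\partial_i|,\qquad P_t=e^{-t\mathcal L}.$$

The kernel $p_t$ of $P_t$ is the periodization of $\prod_i t/(\pi(t^2+x_i^2))$. It satisfies

$$|\nabla p_t|+|\partial_tp_t|\le \frac Ct\,p_t,\qquad \int_{\mathbb T}|x|\,p_t\le C(1+t)L . \tag{3}$$

For $1\le t\le n$, it also satisfies $cN^{-2}\le p_t\le Ct^{-d}$.

**Lemma 3.1.** *Let $g\in\mathcal P_n$ and $|g|\le e^u$ on $\mathbb T$, where $u$ is $\eta$-Lipschitz. Then*

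$$|g(x+\mathrm jy)|\le e^{u(x)+C(1+|y|)},\qquad |\nabla g|\le Ce^u .$$

*Proof.* Apply the Poisson–Jensen inequality in each variable, and use the one-dimensional form of (3). This gives $\log|g(x+\mathrm jy)|\le2\pi|y|+u(x)+C\eta L(1+|y|)$. Cauchy's estimate then bounds the gradient. ∎

In particular, for all $g\in\mathcal P_n$ and all $\eta$-Lipschitz $u$,

$$\|ge^{-u}\|_\infty\le2\max_{\mathcal G}|g|e^{-u},\qquad \|ge^{-u}\|_\infty^2\le C\int_{\mathbb T}|g|^2e^{-2u}. \tag{4}$$

**Lemma 3.2.** *Let $F\not\equiv0$ be entire on $\mathbb C^d$, let $x_0\in\mathbb R^d$, and let $H,u\ge1$. Suppose that $|F|\le e^H|F(x_0)|$ on the polydisc of radius $6t$ about $x_0$. Then $|F|\ge e^{-CHu}|F(x_0)|$ on $x_0+[-t,t]^d$, outside a subset of relative measure at most $e^{-u}$.*

*Proof.* We use Cartan's estimate [19, Lecture 11]. If $\varphi(0)=1$ and $|\varphi|\le e^H$ on $|z|\le2e$, with $\varphi$ holomorphic, then $\log|\varphi|\ge-H\log(C/\varepsilon)$ on $|z|\le1$ outside discs of total radius $\varepsilon$. Apply this on each ray from $x_0$ to the boundary of the cube, and integrate over the rays. ∎

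## IV. Stability analysis method

The proof of Theorem 1 has four steps.

*(i)* We show that the inverse sampling matrix is polynomially bounded after its rows and columns are rescaled by random weights. These weights could, a priori, vary enormously.

*(ii)* We replace the random weights by one smooth weight $e^b$. The logarithmic cost is a small fraction of their oscillation.

*(iii)* We prove a deterministic density formula. If $N$ nodes sample $\mathcal P_M$ stably with respect to $e^b$, their local density is close to $1-\mathcal Lb/\pi$. The error at scale $t$ is proportional to $1/t$.

*(iv)* Independent nodes have local density $1+O(t^{-d/2})$, up to logarithms. For $d\ge2$ we have $t^{-d/2}\le1/t$, and this forces the oscillation of $b$ to be at most a power of $L$.

## V. Lower bound on the smallest eigenvalue

### A. The nodal polynomial

Let $k_*=(M+1,0,\dots,0)$, and define

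$$f=\phi_{k_*}-\sum_q\phi_{k_*}(x_q)\ell_q,\qquad w_q=|\nabla f(x_q)| .$$

Then $f$ is nonzero and vanishes at every node.

> **Example 1.** For $d=1$, put $z=e^{\mathrm j2\pi x/n}$. Then $|f|=\prod_q|z-z_q|$, and Lagrange's formula reads
> $$|\ell_q(x)|=\frac{2\pi}{n|z-z_q|}\cdot\frac{|f(x)|}{w_q}.$$

For $d\geq2$ there is no such product formula, but for random nodes the corresponding upper bound survives.

**Lemma 5.1.** *Almost surely all $w_q$ are positive. With $K=e^{CL}$, the following hold w.o.p.*

*(a) For all $y\in\mathcal G$ and all $p\ne q$,*

$$|\ell_p(y)|\le K|f(y)|/w_p,\qquad |\partial_1\ell_p(x_q)|\le Kw_q/w_p .$$

*(b) Suppose that $z\in\mathbb T$ satisfies $|f(x)|\le|f(z)|e^{\eta|x-z|}$ for all $x$. Then $w_q\ge e^{-C\rho^4L^3}|f(z)|$ whenever $|x_q-z|\le2d\rho^4$.*

*Proof.* See Appendix A. ∎

### B. Passing to a smooth weight

Call $b$ *admissible* if it is a real $\eta$-Lipschitz trigonometric polynomial on $\mathbb T$ with frequencies in $[-\rho^{-2},\rho^{-2}]^d$.

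**Lemma 5.2.** *W.o.p. every point of $\mathbb T$ is within distance $d\rho$ of a node, and the following hold for all admissible $b$.*

*(a) If $\log|f|\le b$, with equality at $x_0$, then $\mathcal Lb(x_0)\le C\delta$.*

*(b) If $\log w_p\ge b(x_p)$ for all $p$, with equality for $p=q$, then $\mathcal Lb(x_q)\ge-C\delta$.*

*Proof.* See Appendix D, which uses Appendices B and C. ∎

Define the $\eta$-Lipschitz envelopes

$$U(x)=\max_z\{\log|f(z)|-\eta|x-z|\},\qquad V(x)=\min_q\{\log w_q+\eta|x-x_q|\},$$

and put

$$a=\max\{\rho^5,\ \operatorname{osc}U+\operatorname{osc}V\}. \tag{5}$$

Note that $a\le d\eta n$. Our aim is to show that $a=\rho^5$.

**Lemma 5.3.** *On the events of Lemmas 5.1 and 5.2, there is an admissible $b$ such that*

$$\operatorname{osc}b\le a,\qquad \|U-b\|_\infty+\|V-b\|_\infty\le CaL^{-14},$$

*and*

$$\|ge^{-b}\|_\infty\le \exp(aL^{-13})\max_q|g(x_q)|e^{-b(x_q)}\qquad\text{for all } g\in\mathcal P_M. \tag{6}$$

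*Proof.* See Appendix E. ∎

### C. The density formula

**Lemma 5.4.** *Let $\rho^5\le a\le d\eta n$, and let $b$ be admissible with $\operatorname{osc}b\le a$. Let $x_1,\dots,x_N$ be any points for which (6) holds. Then, for all $x\in\mathbb T$ and $aL^{30}\le t\le n$,*

$$\Big|\sum_qp_t(x_q-x)-1+\frac1\pi P_t\mathcal Lb(x)\Big|\le\frac{CaL^{-7}}t .$$

*Proof.* See Appendix F. ∎

### D. Proof of Theorem 1

Suppose first that $n\le\rho^6$. Write $\ell_q=g/g(x_q)$, where $g\in\mathcal P_M$ depends only on the other nodes and $\|g\|_\infty=1$. Lemma 3.2 holds for every $n$. Applied at a maximum point of $|g|$ with $t=n/2$, it gives $|g(x_q)|\ge e^{-CnL}$ w.o.p. Hence $\sum_q\|\ell_q\|_\infty\le \exp(L^C)$, as required.

Now let $n>\rho^6$. For $1\le t\le n$, the sum $\sum_qp_t(x_q-x)$ has mean $1$. Its terms and its variance are at most $Ct^{-d}$. Bernstein's inequality gives, w.o.p.,

$$\Big|\sum_qp_t(x_q-x)-1\Big|\le C\sqrt{Lt^{-d}}+CLt^{-d}\le\frac{CL}t. \tag{7}$$

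The last step is the essential use of $d\ge2$. A net of mesh $N^{-2}$, together with (3), makes (7) uniform in $x$ and $t$.

Take $b$ from Lemma 5.3, and let $t_0=aL^{30}\le n$. Lemma 5.4 and (7) yield

$$\|P_t\mathcal Lb\|_\infty\le CaL^{-7}/t\qquad(t_0\le t\le n).$$

Since $\mathcal Lb$ has mean zero, we also have $\|P_t\mathcal Lb\|_\infty\le Ce^{-ct/n}\|P_n\mathcal Lb\|_\infty$ for $t\ge n$. Let $\bar b$ be the mean of $b$. By (3),

$$\|b-\bar b\|_\infty\le\|b-P_{t_0}b\|_\infty+\int_{t_0}^\infty\|P_t\mathcal Lb\|_\infty\,dt\le C\eta t_0L+CaL^{-6}\le CaL^{-6}.$$

By Lemma 5.3, $\operatorname{osc}U+\operatorname{osc}V\le CaL^{-6}<a$. Thus (5) forces $a=\rho^5$, and (6) gives

$$\|g\|_\infty\le e^{2\rho^5}\max_q|g(x_q)|\qquad\text{for all } g\in\mathcal P_M.$$

The eigenvalue bound follows from $\int|g|^2\le N\|g\|_\infty^2$. ∎

## VI. The eigenvalue distribution near zero

We obtain Theorem 2 by applying Theorem 1 on blocks of fixed size.

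*Proof of Theorem 2.* It suffices to show, for every sufficiently large integer $\nu$, that

$$\mathbb E\,\#\{\text{eigenvalues of }\mathbf R_d\text{ below }\exp(-(\log\nu)^C)\}\le CN\nu^{-1/4}. \tag{8}$$

If $n<\nu^2$, this follows from Theorem 1 with $L=2d\log\nu$. Otherwise, place $\lfloor n/\nu\rfloor^d$ disjoint cubes of side $\nu$ in $\mathbb T$, and set

$$M_0=\lfloor(\nu-\sqrt\nu)/2\rfloor-1,\qquad N_0=(2M_0+1)^d .$$

Call a cube *good* if it contains at least $N_0$ nodes, and the first $N_0$ of them have Lagrange polynomials $\tilde\ell_q$, of period $\nu$ and degree $M_0$, bounded by $e^H$. Here $H=(\log\nu)^C$. By Chebyshev's inequality and Theorem 1, a cube is good with probability at least $1-2/\nu$.

In each good cube, keep those of the first $N_0$ nodes that lie farther than $\nu^{3/4}$ from its boundary. The set $S$ of kept indices satisfies $\mathbb E|S|\ge N(1-C\nu^{-1/4})$.

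Let $m=\lfloor\nu^{1/4}/2\rfloor$ and $\chi(x)=\prod_i\operatorname{sinc}(x_i/\nu^{3/4})^m$, where $\operatorname{sinc}u=\sin(\pi u)/(\pi u)$. For $q\in S$, let $g_q$ be the $n$-periodization of $\chi(\cdot-x_q)\tilde\ell_q$. Its frequencies are bounded by $M_0/\nu+1/(4\sqrt\nu)<1/2$, so $g_q\in\mathcal P_M$. Also $\int|g_q|^2\le C\nu^de^{2H}$.

Write $(g_q(x_p))_{p,q\in S}=\mathbf I+\mathbf E$. Then $|\mathbf E_{pq}|\le e^H\chi_*(x_p-x_q)$, where $\chi_*$ is the periodization of $|\chi|\mathbf 1_{\{|x|_\infty\ge\nu^{3/4}\}}$. Summing over all pairs of nodes gives

$$\mathbb E\|\mathbf E\|_F^2\le Ne^{2H}\nu^C\pi^{-2m}\le N/\nu .$$

We now discard the large singular values of $\mathbf E$ and of the map $v\mapsto\sum_q v_qg_q$. This leaves a subspace of $\mathbb C^S$, of codimension at most $4\|\mathbf E\|_F^2+N/\nu$, on which

$$\|(\mathbf I+\mathbf E)v\|_2\ge\tfrac12\|v\|_2,\qquad \int\Big|\sum_qv_qg_q\Big|^2\le C\nu^{d+1}e^{2H}\|v\|_2^2 .$$

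Its image in $\mathcal P_M$ has the same dimension. On that image, the Rayleigh quotient of $\mathbf R_d$ is at least $c\nu^{-d-1}e^{-2H}$. The min–max principle gives (8). ∎

## VII. Study of the reconstruction quality at the Nyquist rate

**Corollary 3.** *Let $d\ge2$.*

*(a) For all $M$, all $\beta\le1$ and all $\mathrm{SNR}>1$,*

$$\mathrm{MSE}\le C\exp\big(-(\log\mathrm{SNR})^c\big).$$

*(b) For $\beta=1$, the quantity $N^{-1}\mathbb E\log\det\mathbf R_d$ lies in $[-C,0]$. It converges to $\int\log x\,d\mu_d(x)$ as $M\to\infty$, where $\mu_d$ is the limiting eigenvalue distribution.*

*(c) For $\beta=1$, all $M$ and all $\mathrm{SNR}>0$,*

$$\log\mathrm{SNR}-C\le N^{-1}\mathbb E\log\det(\mathbf I+\mathrm{SNR}\,\mathbf R_d)\le\log(1+\mathrm{SNR}).$$

*Proof.* Eigenvalues above $\sqrt\alpha$ contribute at most $\sqrt\alpha$ to (2). Theorem 2 bounds the fraction of the others, which proves (a).

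The moments of the mean eigenvalue distribution converge, and their limits are at most the Bell numbers [1]; the computation there also applies to $\beta=1$. By Carleman's criterion, the distributions converge weakly. The logarithm is uniformly integrable, near zero by Theorem 2 and near infinity because $\operatorname{Tr}\mathbf R_d=N$. This gives the limit and the lower bound in (b), and hence the lower bound in (c). Both upper bounds follow from Jensen's inequality. ∎

For a Gaussian field and Gaussian noise, the middle term in (c) is the mutual information per harmonic, and a regular grid attains the right-hand side. Random placement therefore costs a bounded amount of information per harmonic at every SNR. By (1), statement (b) fails for $d=1$, so its condition on the dimension is sharp.

## VIII. Conclusions

At the Nyquist rate, independent sampling positions give a quasi-polynomially conditioned system and a bounded log-determinant per harmonic precisely when $d\ge2$. The reason is geometric. The number of sensors in a cube of side $t$ fluctuates by about $t^{d/2}$, while a bounded change of the weight accommodates a discrepancy of order $t^{d-1}$. Whether the bounds can be made polynomial, and what the exact high-SNR exponent is, remain open.

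## Appendix A. Proof of Lemma 5.1

Fix $q$ and condition on the other nodes. The elements of $\mathcal P_M+\mathbb C\phi_{k_*}$ that vanish at those nodes almost surely form a two-dimensional space $\mathcal W$, which contains $f$. For a basis $g_1,g_2$ of $\mathcal W$, the function $g_1\nabla g_2-g_2\nabla g_1$ is not identically zero. It would vanish at $x_q$ if $w_q=0$. So $w_q>0$ almost surely.

*(a)* Differentiate the equations $f(x_1)=\dots=f(x_N)=0$ with respect to the $i$-th coordinate $x_{p,i}$ of $x_p$. Since the coefficient of $\phi_{k_*}$ is fixed, we get

$$\frac{\partial f}{\partial x_{p,i}}=-\partial_if(x_p)\,\ell_p. \tag{9}$$

Let $\lambda$ be either of the functionals $g\mapsto g(y)$ and $g\mapsto\partial_1g(x_q)$. Neither depends on $x_p$. By Cramer's rule, $\lambda(f)$ is a rational function of $e^{\mathrm j2\pi x_{p,i}/n}$ with $O(n)$ zeros and poles, unless it vanishes identically.

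This variable is at distance at least $\varepsilon$ from all zeros and poles, except with probability $Cn\varepsilon$. In that case $|\partial\lambda(f)/\partial x_{p,i}|\le Cn\varepsilon^{-1}|\lambda(f)|$. Take $\varepsilon=e^{-CL}$, substitute (9), and sum over $i$.

*(b)* Let $y\in\mathcal G$ be nearest to $z$. By Lemma 3.1, $|f(y)|\ge|f(z)|/2$. Hence $f/f(y)$ belongs to

$$\mathcal K=\{g\in\mathcal W:\ g(y)=1,\ |g(x)|\le3e^{\eta|x-y|}\text{ for all }x\}.$$

By a union bound we may fix $y$, and then $\mathcal K$ is independent of $x_q$. It is a compact subset of a complex affine line, and we may assume it is nonempty. Choose $g,g+h\in\mathcal K$ realizing its diameter. Then $h(y)=0$, and every element of $\mathcal K$ equals $g+\vartheta h$ with $|\vartheta|\le1$.

Put $W=h\nabla g-g\nabla h$. If $f/f(y)\in\mathcal K$, the equation $f(x_q)=0$ implies

$$|g(x_q)|\le|h(x_q)|,\qquad |W(x_q)|=|h(x_q)|\,w_q/|f(y)|. \tag{10}$$

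Let $t=3d\rho^4$ and $B=y+[-t,t]^d$. Only the case $x_q\in B$ matters. By Lemma 3.1, the functions $g,h,W$ are bounded by $e^{Ct}$ on the polydisc of radius $20t$ about $y$. By Lemma 3.2, w.o.p. $x_q$ avoids the subset of $B$ on which $|g|<e^{-C_1tL}$, for a suitable constant $C_1$. If $\max_B|h|<e^{-C_1tL}$, this already excludes (10).

Otherwise, apply Lemma 3.2 to $h$ at its maximum point on $B$, with radius $2t$ and $u=L$. Let $B'$ be a cube of small constant size about $y$ on which $1/2\le|g|\le4$. The exceptional set is too small to cover $B'$, so $|h|\ge e^{-CtL^2}$ somewhere in $B'$.

Since $h(y)=0$ and $\nabla(h/g)=-W/g^2$, a component of $W$ has modulus at least $e^{-CtL^2}$ somewhere in $B'$. A third application of Lemma 3.2 gives $|W(x_q)|\ge e^{-CtL^3}$ w.o.p. Together with (10) and $|h(x_q)|\le e^{Ct}$, this proves (b). ∎

## Appendix B. Sampling on a small cube

For a nonempty set $A\subset\mathbb Z^d\cap[-\rho,\rho]^d$, let $\mathcal T_A=\operatorname{span}\{e^{\mathrm j2\pi k\cdot x/\rho}:k\in A\}$. Put $h=\delta^2\rho$.

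**Lemma B.1.** *Let $y_1,\dots,y_m$ be independent and uniform on a cube of side $\rho$, with $m\le2\rho^d$. The following hold w.o.p.*

*(a) If $m\ge|A|+\delta\rho^d$, then $\|g\|_\infty\le e^h\max_q|g(y_q)|$ for all $g\in\mathcal T_A$.*

*(b) If $m\le|A|-\delta\rho^d$, then for each $q$ there is $g\in\mathcal T_A$ with $g(y_p)=\delta_{pq}$ and $\|g\|_\infty\le e^h$.*

*Proof.* Let $\nu=|A|$ and $v(y)=\nu^{-1/2}(e^{\mathrm j2\pi k\cdot y/\rho})_{k\in A}$. For $\nu$ independent uniform points, put

$$Z=-\log|\det(v(y_1),\dots,v(y_\nu))|^2\ge0 .$$

Up to the factor $\nu^{-\nu/2}$, the determinant is a nonzero Laurent polynomial with integer coefficients. Jensen's formula, applied in each variable, gives $\mathbb EZ\le\nu\log\nu$.

In any one of the $d\nu$ coordinates, $Z$ is a constant plus at most $2\rho$ terms $-2\log|z-z_l|$, with $z$ uniform on the unit circle. After centering, each term has a bounded exponential moment, uniformly in $z_l$. By convexity, the Doob martingale differences $X$ of $Z$ satisfy $\mathbb E[e^{c|X|/\rho}\mid\text{past}]\le2$. Hence $\mathbb E\exp((Z-\mathbb EZ)/\rho^2)\le \exp(C\nu/\rho^2)$, and w.o.p.

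$$Z\le C\rho^dL. \tag{11}$$

Set $t=\delta^3\rho$. By the choice of $\rho$,

$$\delta t^{d+1}\ge\rho^dL^2. \tag{12}$$

*(a)* Let $\mathbf T_q=\sum_{p\le q}v(y_p)v(y_p)^\dagger$ and $D_q=\log\det(\mathbf T_q+e^{-h}\mathbf I)$. The sequence $D_q$ increases, and (11) gives $D_m-D_\nu\le C\rho^dL$.

Suppose that $\mathbf T_q$ has a unit eigenvector $u$ with eigenvalue at most $e^{-h}$. Then

$$D_{q+1}-D_q\ge\log\big(1+\tfrac12e^h|u^\dagger v(y_{q+1})|^2\big).$$

We have $\max|u^\dagger v|^2\ge1/\nu$. Lemma 3.2, applied at a maximum point, shows that the increment exceeds $h/2$ with conditional probability at least $c(t/\rho)^d$.

If $\lambda_{\min}(\mathbf T_m)\le e^{-h}$, this applies at every step $\nu\le q<m$. By comparison with a binomial variable, w.o.p. at least $c\delta t^d$ increments then exceed $h/2$. In view of (12), this contradicts the bound on $D_m-D_\nu$. Thus $\lambda_{\min}(\mathbf T_m)>e^{-h}$, which implies (a).

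*(b)* Let $F(y)$ be the squared distance from $v(y)$ to $\operatorname{span}\{v(y_p):p\ne q\}$. It is a trigonometric polynomial with $0\le F\le1$ and frequencies in $[-2,2]^d$.

Complete the points $y_p$, $p\neq q$, to $\nu$ points by adding independent auxiliary points $y'$. There are at least $\delta\rho^d$ of these. Gram–Schmidt orthogonalization and (11) give $\sum_{y'}-\log F(y')\le C\rho^dL$. So at most $C\rho^dL/t$ auxiliary points have $F<e^{-t}$.

Partition the cube into cells of side between $t/2$ and $t$. W.o.p. each cell contains at least $c\delta t^d$ auxiliary points. By (12), each cell then contains a point where $F\ge e^{-t}$. Since $y_q$ is independent of $F$, Lemma 3.2 at these points gives $F(y_q)\ge e^{-CtL}$ w.o.p.

Let $u$ be the component of $v(y_q)$ orthogonal to the span. Then $g=u^\dagger v/F(y_q)$ has the required values, and $\|g\|_\infty\le F(y_q)^{-1/2}\le e^h$. ∎

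## Appendix C. Conjugate functions

Let $b$ be admissible. Define the real function $\theta_i$ by $\hat\theta_i(\xi)=\mathrm j\operatorname{sgn}(\xi_i)\hat b(\xi)$. Then the frequencies of $b\pm\mathrm j\theta_i$ satisfy $\pm\xi_i\le0$, and $\partial_i\theta_i=-|\partial_i|b$.

Conjugation has sup-norm $O(\log n)$ on polynomials of degree $n$ [20], so $\|\nabla\theta_i\|_\infty\le C\eta L$. By Bernstein's inequality, the second derivatives of $\theta_i$ are at most $\rho^{-2}$ in the strip $|\operatorname{Im}z|_\infty\le\rho$. Hence, for $|y|_\infty\le\rho$,

$$\operatorname{Im}\theta_i(x+\mathrm jy)=y\cdot\nabla\theta_i(0)+O(1+|x|/\rho). \tag{13}$$

**Lemma C.1.** *Let $0\le\tau\le1$, and let $u$ be either $\tau(b\pm\mathrm j\theta_i)$ or $\pm\mathrm j\tau\theta_i$. There is a trigonometric polynomial $S$ on $\mathbb T$, with frequencies in $[-\zeta,\zeta]^d$, such that $|Se^{-u}-1|\le e^{-\rho}$. In the first case, its frequencies also satisfy $\pm\xi_i\le0$.*

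*Proof.* Fix a Schwartz probability density $\kappa$ whose Fourier transform is supported in $[-1,1]^d$. Let $\kappa_R$ be the periodization of $R^{-d}\kappa(\cdot/R)$. With $R_l=2^l\rho^2$, put

$$b_0=b-\kappa_{R_0}*b,\qquad b_l=(\kappa_{R_{l-1}}-\kappa_{R_l})*b\quad(l\geq1).$$

Up to a constant, $b$ is the sum of $O(L)$ such terms. The term $b_l$ has frequencies bounded by $2/R_l$, and $\|b_l\|_\infty\le C\eta R_l$. The corresponding part $u_l$ of $u$ is therefore bounded by $A_l=C\eta LR_l$.

The Taylor polynomial of $e^{u_l}$ of degree $10\lceil A_l\rceil$ has relative error at most $e^{-A_l}$, and its frequencies are bounded by $C\eta L$. Take $S$ to be the product of these polynomials, multiplied by the appropriate constant. ∎

## Appendix D. Proof of Lemma 5.2

Consider the cubes of side $\rho$ with integer centers. W.o.p. each contains between $(1-\delta)\rho^d$ and $(1+\delta)\rho^d$ nodes, which gives the first assertion. The sets $A$ used below range over a deterministic family of size at most $\rho^C$. So w.o.p. Lemma B.1 holds for all these sets and cubes. The rest of the proof is deterministic.

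Translate the point of equality to $0$, and let $Q$ be the cube with the nearest center. Put

$$\gamma(x)=e^{-\delta\sum_i x_i^2/\rho},\qquad s_i=\frac12+\frac{\partial_i\theta_i(0)}{2\pi}.$$

Then $|s_i-1/2|\le\zeta$, and

$$\prod_i(2s_i)=1-\mathcal Lb(0)/\pi+O(\delta). \tag{14}$$

*(a)* On $\mathbb R^d$, consider

$$G=\gamma fe^{-b}=\gamma e^{\pm\mathrm j\theta_i}\cdot\big(fe^{-b\mp\mathrm j\theta_i}\big).$$

The last factor has modulus at most $1$, and its frequencies satisfy $\pm\xi_i\le1/2+1/n$. By the maximum principle, it is bounded by $Ce^{\pi\rho}$ at the points $x\mp\mathrm j\rho e_i$. Shifting the Fourier integral to these points and using (13), we obtain

$$|\hat G(\xi)|\le C\rho^d\exp\big(\delta\rho-2\pi\rho\max_i(|\xi_i|-s_i)\big).$$

Hence the $\rho$-periodization of $G$ is uniformly within $e^{-\delta\rho}$ of some $g\in\mathcal T_A$, where

$$A=\{k:|k_i|\le\rho(s_i+\delta)\text{ for all }i\}.$$

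Since $|G|\le\gamma$, it follows that $|g-G|\le e^{-\delta\rho/6}$ on $Q$. Thus $|g(0)|\ge1/2$, while $|g|\le e^{-\delta\rho/6}$ at every node in $Q$.

By (14), $|A|\le\rho^d(1-\mathcal Lb(0)/\pi+C\delta)$. If $\mathcal Lb(0)$ exceeded a large multiple of $\delta$, the polynomial $g$ would contradict Lemma B.1(a).

*(b)* Now $x_q=0$. Let $A$ consist of those $k$ such that

- $|k_i|\le\rho(s_i-2\delta)$ for all $i$, and
- $|k_i|>\rho(1/2-4\zeta)$ for at most one $i$.

The second condition removes $O(\zeta^2\rho^d)$ indices, so $|A|\ge\rho^d(1-\mathcal Lb(0)/\pi-C\delta)$. Suppose that $-\mathcal Lb(0)$ exceeds a large multiple of $\delta$. Lemma B.1(b) then gives $g\in\mathcal T_A$ with $g(0)=1$ and $\|g\|_\infty\le e^h$ that vanishes at the other nodes in $Q$.

We transfer $g$ to $\mathbb T$ one frequency at a time. Take $\xi\in A/\rho$, and let $i$ maximize $|\xi_i|$. Assume $\xi_i\ge0$; otherwise replace $\theta_i$ by $-\theta_i$ and argue symmetrically. Write

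$$e^b\gamma e^{\mathrm j2\pi\xi\cdot x}=e^{b+\mathrm j\theta_i}\cdot\big(\gamma e^{\mathrm j2\pi\xi\cdot x-\mathrm j\theta_i}\big).$$

By (13) and a contour shift, the Fourier transform of the last factor at $\xi''$ is bounded by

$$C\rho^d\exp\big(\delta\rho-2\pi\rho\|\xi''-\xi'\|_2\big),\qquad \xi'=\xi-\nabla\theta_i(0)/2\pi .$$

Its $n$-periodization is therefore within $e^{-\delta\rho}$ of a polynomial with frequencies in $\xi'+[-\delta,\delta]^d$. Here $-\zeta\le\xi'_i\le1/2-2\delta$, and the other coordinates of $\xi'$ have modulus at most $1/2-3\zeta$. Multiplying by the polynomial of Lemma C.1 for $u=b+\mathrm j\theta_i$ thus gives an element of $\mathcal P_{M-1}$.

Summing over the frequencies of $g$, we obtain $G\in\mathcal P_{M-1}$ such that $Ge^{-b}$ is within $e^{-\delta\rho/2}$ of the $n$-periodization of $\gamma g$. Therefore

$$|G(x_q)|\ge w_q/2,\qquad |G(x_p)|\le e^{-\delta\rho/6}w_p\quad(p\ne q).$$

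The polynomial $G(x)\sin(2\pi\, e_1\cdot x/n)$ lies in $\mathcal P_M$ and vanishes at $x_q$. Expand it in the Lagrange basis and apply $\partial_1$ at $x_q$. Lemma 5.1(a) gives $\pi w_q/n\le NKe^{-\delta\rho/6}w_q$, which is false. ∎

## Appendix E. Proof of Lemma 5.3

### A. One-sided inequalities

Let $\tilde U=\kappa_{\rho^2}*U$, with $\kappa$ as in Appendix C, and put

$$b=(1+\rho^3\mathcal L)^{-1}\tilde U=\int_0^\infty e^{-u}P_{u\rho^3}\tilde U\,du .$$

Then $b$ is admissible and $\operatorname{osc}b\le a$. Also $\|\tilde U-U\|_\infty\le\rho^2$ and, by (3), $\|b-U\|_\infty\le\rho^3$.

Let $x$ maximize $U-b$, and let $z$ attain the maximum defining $U(x)$. For every $y$,

$$\log|f(y)|-\eta|x-z|\le U(y+x-z)\le b(y+x-z)+\max(U-b),$$

with equality at $y=z$. Lemma 5.2(a) gives $\mathcal Lb(x)\le C\delta$. Since $\rho^3\mathcal Lb=\tilde U-b$, we have $\max\mathcal Lb\le\mathcal Lb(x)+2/\rho$.

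Construct $b'$ from $V$ in the same way, and use Lemma 5.2(b) at a minimum of $V-b'$. We conclude that, everywhere on $\mathbb T$,

$$\mathcal Lb\le C\delta,\qquad \mathcal Lb'\ge-C\delta. \tag{15}$$

### B. The gradients are small on average

Put $R=aL^{60}$ and $v=C\delta-\mathcal Lb\ge0$. By (3),

$$|\nabla P_Rb|+P_Rv\le C(\delta+a/R)\le CL^{-60}.$$

We use the identity

$$\nabla b=\nabla P_Rb-\int_0^R\nabla P_tv\,dt .$$

For $t\le1$, the integrand is bounded by $\|\nabla v\|_\infty\le C\rho^{-2}$. For $t\ge1$, it is bounded by $(C/t)P_tv$, by (3) and the positivity of $v$. Applying $P_R$ and using $\log R\le CL$, we get

$$\|P_R|\nabla b|\|_\infty\le CL^{-59}. \tag{16}$$

The same bound holds for $b'$.

### C. The envelopes are close

Call $x$ *good* if the extrema defining $U(x)$ and $V(x)$ are both attained within distance $d\rho^4$ of $x$.

Suppose this fails for $U$. Then some coordinate of $x$ can be moved a distance $\rho^4$ toward the maximizer, and this increases $U$ by $\eta\rho^4$. Hence $|b(x\pm\rho^4e_i)-b(x)|\ge\eta\rho^4/2$ for some $i$ and some sign. The same reasoning applies to $V$ and $b'$. By (16) and Markov's inequality,

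$$P_R\mathbf 1_{\{\text{not good}\}}\le CL^{-59}/\eta=CL^{-19}.$$

A maximizer $z$ for $U(x)$ satisfies the hypothesis of Lemma 5.1(b), by the triangle inequality. So $U-V\le C\rho^4L^3$ at good points. Since good points exist, $U-V\le C\rho^4L^3+a$ everywhere. By (15), $b-b'\le P_R(b-b')+C\delta R$. Therefore

$$U-V\le C\rho^4L^3+CaL^{-19}+C\delta R\le CaL^{-14}.$$

In the other direction, Lemma 3.1 gives $\log w_q\le U(x_q)+C$. Every point is within $d\rho$ of a node, so $V-U\le C\rho$. This proves the bound on $\|U-b\|_\infty+\|V-b\|_\infty$.

Finally, Lemma 5.1(a) gives, for $y\in\mathcal G$,

$$|\ell_q(y)|\le Ke^{U(y)-V(x_q)}\le K\exp(CaL^{-14})\,e^{b(y)-b(x_q)}.$$

Lagrange's formula and (4) now yield (6). ∎

## Appendix F. Proof of Lemma 5.4

### A. A comparison principle

**Lemma F.1.** *Let $\Phi(\tau,l)$ be defined for $0\le\tau\le1$ and integers $|l|\le J$. Assume that it is nondecreasing in $l$ and continuously differentiable in $\tau$, with $|\Phi|,|\partial_\tau\Phi|\le Z$. Suppose that $J\ge18A$ and*

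$$|\partial_\tau\Phi(\tau,l)|\le A\,[\Phi(\tau,l+1)-\Phi(\tau,l-1)]\qquad(|l|<J).$$

*Then*

$$\Phi(0,-J)-CZe^{-J/3}\le\Phi(1,0)\le\Phi(0,J)+CZe^{-J/3}.$$

*Proof.* Let $\sigma(u)=1/(1+e^{-u})$, $y=(2-\tau)J/3$, and $\Delta_l=\Phi(\tau,l+1)-\Phi(\tau,l)\ge0$. Define

$$S(\tau)=\Phi(\tau,-J)+\sum_{l=-J}^{J-1}\sigma(y-l)\Delta_l .$$

This is a convex combination of the values $\Phi(\tau,l)$. The interior weights are $\sigma(y-l+1)-\sigma(y-l)$, and the two end weights are $O(e^{-J/3})$. Since $|\sigma''|\le\sigma'$, we have $\sigma(u+1)-\sigma(u-1)\le6\sigma'(u)$. Hence

$$S'(\tau)\le(6A-J/3)\sum_l\sigma'(y-l)\Delta_l+CZe^{-J/3}\le CZe^{-J/3}.$$

Moreover, $S(0)\le\Phi(0,J)$ and $S(1)\ge\Phi(1,0)-2Ze^{-J/3}$. This proves the upper bound. For the lower bound, apply it to $-\Phi(\tau,-l)$. ∎

### B. Local dimension

Add a constant to $b$ so that $\|b\|_\infty\le a$. Call a quantity *negligible* if it is $O(N^Ce^{-L^2})$. Put

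$$s=\lceil L^2n/t\rceil,\qquad \omega=s/n .$$

Then $1/n\le\omega\le2L^2/t$ and $a\omega\le2L^{-28}$. In particular, $\omega<\zeta$.

Let $\psi\in\mathcal P_s$ be the Fourier truncation of $p_t(\cdot-x)$. It differs negligibly from that kernel, so $0<\psi\le C$, and $\int\psi=1$. With $\Gamma=\pi^{-1}\int\psi\,\mathcal Lb$, it suffices to prove

$$\sum_q\psi(x_q)=1-\Gamma+O(aL^{-9}\omega). \tag{17}$$

For a measure $\mu$ on $\mathbb T$, let $\Pi_m$ be the orthogonal projection of $L^2(\mu)$ onto $\mathcal P_m$. Functions act as multiplication operators. Define

$$B(\mu,m)=\operatorname{Tr}(\psi\Pi_m),\qquad Q^+=\Pi_{m+s}-\Pi_m,\qquad Q^-=\Pi_m-\Pi_{m-s}.$$

Since $\psi>0$, the function $B$ is nondecreasing in $m$. Since $\psi\in\mathcal P_s$, we have $(1-\Pi_m)\psi\Pi_m=Q^+\psi Q^-$.

If $\mathbf H_\mu$ denotes the Gram matrix of the harmonics of $\mathcal P_m$, then $B=\operatorname{Tr}(\mathbf H_\mu^{-1}\mathbf H_{\psi\mu})$. Differentiating along $\mu_\tau=e^{\tau v}\mu_0$, with $v$ real and bounded, gives

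$$\partial_\tau B(\mu_\tau,m)=\operatorname{Tr}\big(\Pi_mv(1-\Pi_m)\psi\Pi_m\big)=\operatorname{Tr}(Q^-vQ^+\psi). \tag{18}$$

For finite-rank orthogonal projections $E,F$, the Cauchy–Schwarz inequality gives

$$|\operatorname{Tr}(EvF\psi)|\le\|v\|_\infty\big(\operatorname{Tr}(\psi E)\operatorname{Tr}(\psi F)\big)^{1/2}. \tag{19}$$

### C. From the nodes to the smooth weight

Let $T=2aL^{-13}+L^2$, and consider

$$\mu_\tau=e^{-2b}\Big(dx+e^{(2\tau-1)T}\sum_q\delta_{x_q}\Big).$$

Here $v$ is $2T$ times the indicator function of the nodes. By (18) and (19), Lemma F.1 applies to $\Phi(\tau,l)=B(\mu_\tau,M+ls)$, with $A=T$ and $J=J_1:=\lceil aL^{-12}\rceil$.

If $\mathbf H_{\mu'}\le\varepsilon\mathbf H_\mu$, then $|B(\mu+\mu',m)-B(\mu,m)|\le C\varepsilon\dim\mathcal P_m$. By (4), the atomic part of $\mu_0$ therefore has a negligible effect on $B$. By (6), so does the continuous part of $\mu_1$ when $m=M$.

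For the atomic part alone, $\Pi_M$ is the identity, since (6) holds and there are exactly $N$ nodes. In that case $B=\sum_q\psi(x_q)$. Thus, up to negligible errors,

$$B(e^{-2b}dx,M-J_1s)\le\sum_q\psi(x_q)\le B(e^{-2b}dx,M+J_1s). \tag{20}$$

### D. From the smooth weight to Lebesgue measure

Let $m_0=M\pm J_1s$, $J=\lceil aL^{11}\rceil$, and $m_l=m_0+ls$ for $|l|\le J$. All these degrees satisfy $|m_l-M|\le CL^{-17}n$. Now take $\mu_\tau=e^{-2\tau b}dx$, and identify $L^2(\mu_\tau)$ with $L^2(dx)$ through multiplication by $e^{-\tau b}$.

Call $k\in\mathbb Z^d$ *regular* if, for some $i$, we have $|k_{i'}|\le|k_i|-3\zeta n$ for all $i'\ne i$. The pair $(i,\operatorname{sgn}k_i)$ is its *face*. Each shell $|k|_\infty=m$ in our range has $O(\zeta n^{d-1})$ irregular indices. For regular $k$, set

$$u_k=N^{-1/2}\phi_k\exp\big(\mathrm j\tau\operatorname{sgn}(k_i)\theta_i\big).$$

These functions have three properties.

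1. If $|k|_\infty=m$, then $u_k$ is negligibly close to $e^{-\tau b}\mathcal P_m$, by Lemma C.1. It is orthogonal to $e^{-\tau b}\mathcal P_{m-1}$, because every harmonic $k'$ of $e^{-\tau b}u_k$ satisfies $\operatorname{sgn}(k_i)k'_i\ge m$.
2. If $k,k'$ have the same face, then $u_k\overline{u_{k'}}$ does not depend on $\tau$.
3. If their faces differ, then $|k-k'|_\infty\ge3\zeta n>2\zeta n+s$. By Lemma C.1, both $\langle u_k,u_{k'}\rangle$ and $\langle\psi u_k,u_{k'}\rangle$ are negligible.

Fix $m=m_l$. Let $F^\pm$ project onto the span of the vectors $Q^\pm u_k$, where $k$ runs over the regular indices of the $s$ corresponding shells. Put $E^\pm=Q^\pm-F^\pm$, which is again an orthogonal projection.

By properties 1–3, $F^\pm$ differs negligibly from $\sum u_ku_k^\dagger$. Consequently, $\operatorname{Tr}(\psi F^\pm)$ and $\operatorname{Tr}(F^-bF^+\psi)$ are independent of $\tau$, up to negligible errors. Counting indices gives

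$$\operatorname{Tr}(\psi F^\pm)\le C\omega,\qquad \operatorname{Tr}(\psi E^\pm)\big|_{\tau=0}\le C\zeta\omega .$$

Define

$$\Phi(\tau,l)=B(\mu_\tau,m_l)-B(\mu_0,m_l)+\tau\Gamma+lL^{-20}\omega .$$

The contributions of $F^+$ cancel in its increments, so

$$\Phi(\tau,l+1)-\Phi(\tau,l)\ge\operatorname{Tr}(\psi E^+)+\tfrac12L^{-20}\omega .$$

Thus $\Phi$ increases in $l$, and

$$\Delta:=\Phi(\tau,l+1)-\Phi(\tau,l-1)\ge\operatorname{Tr}(\psi E^+)+\operatorname{Tr}(\psi E^-)+L^{-20}\omega. \tag{21}$$

Insert $Q^\pm=F^\pm+E^\pm$ and $v=-2b$ in (18). By (19) and (21), the terms containing $E^\pm$ total at most $Ca(\Delta+\sqrt{\omega\Delta})\le CaL^{10}\Delta$. The corresponding terms at $\tau=0$ obey the same bound, since $C\zeta\omega\le\Delta$. Therefore

$$\partial_\tau B(\mu_\tau,m)=\partial_\tau B(\mu_\tau,m)\big|_{\tau=0}+O(aL^{10}\Delta). \tag{22}$$

At $\tau=0$ we can evaluate (18) in the Fourier basis. A shift by $k$ moves $(2m+1)^d-\prod_i(2m+1-|k_i|)$ indices out of $\{-m,\dots,m\}^d$. With $\lambda=(2m+1)/n=1+O(L^{-17})$, this gives

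$$\partial_\tau B\big|_{\tau=0}=-2\int\psi\,\Big[\lambda^d-\prod_i\Big(\lambda-\frac{|\partial_i|}{2\pi}\Big)\Big]b=-\Gamma+O(L^{-17}a\omega). \tag{23}$$

The last step uses the Bernstein–Szegő inequality $\||\partial_i|g\|_\infty\le2\pi\omega\|g\|_\infty$ on $\mathcal P_s$ [20]. It is applied to $g(y)=\int\psi(z)b(z+y)\,dz$, which is bounded by $a$.

By (21)–(23), $|\partial_\tau\Phi|\le CaL^{10}\Delta$. Lemma F.1 applies, and since $\Phi(0,\pm J)=\pm JL^{-20}\omega$, it gives $|\Phi(1,0)|\le CaL^{-9}\omega$. Also $B(dx,m_0)=((2m_0+1)/n)^d=1+O(J_1\omega)$. Hence

$$B(e^{-2b}dx,M\pm J_1s)=1-\Gamma+O(aL^{-9}\omega).$$

Together with (20), this proves (17). ∎
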